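\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\epsilon}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[The Jacobi Identity by Spinning]
{The 4-dimensional Jacobi Identity by Spinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conant, Schneiderman and Teichner realized the three terms of the Jacobi
identity as the unpaired intersections of a Whitney tower on four
2-spheres in the 4-ball. We give a short proof of their theorem. Three of
the spheres are obtained by spinning three parabolic arcs around the
fourth. All intersections are read off from a single line segment in
3-space, the Whitney disks are framed by constant vector fields, and a
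rotation of order three makes it unnecessary to compute the sign of any
term.
\end{abstract}

\maketitle

\section{Introduction}

By skew-symmetry of the Lie bracket, the Jacobi identity
\[
[[a,b],c]-[a,[b,c]]+[[c,a],b]=0
\]
says that the three cyclic permutations of $[[a,b],c]$ add up to zero.
Drawing each term as a tree, with inputs $1,2,3$ and output $4$, gives the
trees $I$, $H$ and $X$ of Figure~\ref{fig:IHX}. In this form the identity is
the IHX relation of the theory of finite type invariants, see \cite{BN}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75,thick]
\foreach \k/\treename in {0/I,4.5/H,9/X}{
  \node at (\k-1.25,1.2) {$1$};  \node at (\k+1.25,1.2) {$2$};
  \node at (\k+1.25,-1.2) {$3$}; \node at (\k-1.25,-1.2) {$4$};
  \node at (\k,-1.8) {$\treename$};}
\draw (-1,1)--(0,.55)--(1,1) (-1,-1)--(0,-.55)--(1,-1) (0,.55)--(0,-.55);
\draw (3.5,1)--(3.95,0)--(3.5,-1) (5.5,1)--(5.05,0)--(5.5,-1)
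      (3.95,0)--(5.05,0);
\draw (8,1)--(10,-1) (10,1)--(9.12,.12) (8.88,-.12)--(8,-1)
      (8.4,.6)--(9.6,.6);
\end{tikzpicture}
\caption{The trees $I$, $H$ and $X$, with vertices oriented clockwise.}
\label{fig:IHX}
\end{figure}

\subsection{The Jacobi identity for Whitney towers}
The same trees describe higher order intersections of surfaces in a
4-manifold. Each unpaired intersection point of a Whitney tower $\cW$ has a
signed tree, and $\widetilde\tau_2(\cW)$ is the list of those with two
trivalent vertices. Our purpose is to give a simpler proof of the main
theorem of \cite{CST}.

\begin{thm}[Conant--Schneiderman--Teichner]\label{thm:main}
Some four immersed 2-spheres in the 4-ball support a Whitney tower $\cW$ of
order~2 with
\[
\widetilde\tau_2(\cW)=(+I)\amalg(-H)\amalg(+X).
\]
\end{thm}

This is the geometric source of the IHX relation in the obstruction theory
of Schneiderman and Teichner \cite[Section~4.6]{ST}.

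The proof in \cite[Section~2.3]{CST}, presented again in
\cite[Theorem~1.14]{S2}, starts with three finger moves and then drags the
boundaries of the resulting Whitney disks across intersection points. To
keep the disks disjoint, one term is built in the present, one in the past
and one in the future, with collars leading back to the present. This
treats the three terms differently. Their intersections and signs are
followed through separate figures, and in \cite{CST} the framings are left
to the reader. A related construction of Schneiderman
\cite[Lemma~7.2]{S1} uses a Whitney move to exchange an existing $I$-tree
for the other two.

\subsection{From time slices to pages}
The 4-sphere is an open book whose pages are 3-balls and whose binding is a
2-sphere. We take the binding as the fourth sphere, and sweep out the other
three by spinning three arcs through the pages. Every page then shows the
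same picture, and every page reaches the fourth sphere. So two Whitney
disks, giving one term, can be drawn in one page and rotated into two other
pages. No surface is ever moved or perturbed. The entire tower has the
cyclic symmetry of the Jacobi identity, and this forces the relative signs.

The ingredients have the following origins. From \cite{CST} we keep the
pattern of six Whitney disks, the idea of giving each term its own
3-dimensional slice, and the observation that the first order Whitney
circles form a symmetric copy of the Borromean rings. Our parabolas are a
variant of the classical model of these rings by three ellipses in the
coordinate planes. Spinning is due to Artin \cite{A}, and a spun sphere
together with the binding is a twin in the sense of Montesinos \cite{M}.
What appears to be new is the use of spinning to build the tower
equivariantly. The proof takes only definitions from these sources. The
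3-dimensional results of \cite{CST} are not treated here.

\section{The Jacobi Identity in Dimension 4}

We first fix the definitions and conventions, which are those of
\cite{CST}, and then prove Theorem~\ref{thm:main}. For framings compare
\cite{FQ} and \cite[Section~1.4]{S2}. All manifolds are smooth and
oriented.

\subsection{Whitney towers}
Suppose that surfaces $F$ and $G$ in a 4-manifold meet transversely at two
points of opposite sign. A \emph{Whitney disk} pairing these points is a
disk with corners at the two points, bounded by an arc in $F$ and an arc in
$G$. It is \emph{framed} if it has a nowhere vanishing normal vector field
which is tangent to one of $F,G$ along the arc in that surface, and normal
to the other surface along the other arc.

\begin{defi}
The underlying spheres $A_i$ have \emph{order}~0. The order of a transverse
intersection point is the sum of the orders of its two sheets, and a
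Whitney disk pairing points of order $k$ has order $k+1$. A \emph{Whitney
tower of order~2} consists of the $A_i$ together with framed Whitney disks,
with disjointly embedded boundaries, pairing all intersection points of
orders 0 and~1.
\end{defi}

\subsection{Trees and signs}\label{sec:trees}
Each surface in a tower is assigned a bracket, starting with the symbol $i$
for $A_i$. Let a Whitney disk pair intersections of sheets with brackets
$K$ and $L$. Its bracket is $(K,L)$ if its oriented boundary runs from the
negative to the positive point along the $K$-sheet, and $(L,K)$ otherwise.
Brackets are read as rooted trees, with the edges at the vertex $(K,L)$ in
the cyclic order $K$, $L$, root. Joining two such trees at their roots
gives an unrooted tree $\langle K,L\rangle$. For example,
\[
I=\langle((1,2),3),4\rangle,\quad
H=\langle(1,(2,3)),4\rangle,\quad
X=\langle((3,1),2),4\rangle .
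\]
An intersection point $p$ of sheets with brackets $K$ and $L$ has the tree
$t(p)=\langle K,L\rangle$ and the usual sign $\e_p$.

\begin{defi}
The \emph{geometric intersection tree} of an order~2 tower is the disjoint
union $\widetilde\tau_2(\cW)=\amalg_p\,\e_p\cdot t(p)$ over its order~2
points. Each signed tree is taken up to \emph{antisymmetry}: reversing the
cyclic order at one vertex is the same as changing the sign. Terms are
never cancelled.
\end{defi}

Since $-H=+\langle((2,3),1),4\rangle$, the relabeling
$1\mapsto2\mapsto3\mapsto1$ acts on signed trees by
\begin{equation}\label{eq:cycle}
+I\ \longmapsto\ -H\ \longmapsto\ +X\ \longmapsto\ +I .
\end{equation}

\subsection{Three disks in the 3-ball}
Let $B\subset\R^3$ be the closed ball of radius 5 about the origin. The
rotation $\rho(x,y,z)=(z,x,y)$ takes each of the convex planar sets
\begin{align*}
D_1&=B\cap\{z=0,\ y\geq x^2-4\},\\
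D_2&=B\cap\{x=0,\ z\geq y^2-4\},\\
D_3&=B\cap\{y=0,\ x\geq z^2-4\}
\end{align*}
to the next. Here and below, the indices $i,i+1,i+2$ are read cyclically in
$\{1,2,3\}$. On the parabola $v=(s,s^2-4,0)$ we have
$|v|^2-25=s^4-7s^2-9$, which has exactly two real roots, both simple. Hence
$D_i$ is a disk bounded by a parabolic arc $a_i$, which meets $\partial B$
transversely at its ends, and an arc $b_i\subset\partial B$. The segment
$J=\{(0,y,0):|y|\leq2\}$ cuts off from $D_2$ the smaller disk
\[
E=\{x=0,\ y^2-4\leq z\leq0\}\subset\Int B,
\]
bounded by $J$ and the arc $E\cap a_2$. See Figure~\ref{fig:disks}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.48]
\begin{scope}
\draw[thick] plot[domain=-2.848:2.848,samples=50] (\x,{\x*\x-4})
  arc (55.28:124.72:5);
\draw[dashed] (0,-2)--(0,2);
\fill (0,2) circle (.15) node[above] {$a_2$};
\fill (0,-2) circle (.15) node[below] {$a_2$};
\node at (.55,0) {$J$}; \node at (3.1,1) {$a_1$};
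\node at (0,5.7) {$b_1$}; \node at (0,-5) {$D_1$ in the $(x,y)$-plane};
\end{scope}
\begin{scope}[xshift=12cm]
\fill[gray!25] plot[domain=-2:2,samples=40] (\x,{\x*\x-4})--cycle;
\draw[thick] plot[domain=-2.848:2.848,samples=50] (\x,{\x*\x-4})
  arc (55.28:124.72:5);
\draw[dashed] (-2,0)--(2,0);
\fill (0,2) circle (.15) node[above] {$a_3$};
\fill (0,-2) circle (.15) node[below] {$a_3$};
\node at (1,.6) {$J$}; \node at (-.9,-.9) {$E$}; \node at (3.1,1) {$a_2$};
\node at (0,5.7) {$b_2$}; \node at (0,-5) {$D_2$ in the $(y,z)$-plane};
\end{scope}
\end{tikzpicture}
\caption{The disks $D_1$ and $D_2$ meet along $J$. Dots mark the points
where they are pierced by the other arcs.}
\label{fig:disks}
\end{figure}

\begin{lem}\label{lem:disks}
\mbox{}
\begin{enumerate}
\item The three circles $\partial D_i=a_i\cup b_i$ are disjoint.
\item The disk $D_1$ misses $a_3$. It meets $a_2$ only at the two ends of
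$J$, where $a_2$ crosses $\Int D_1$ transversely in opposite directions.
\item The disk $E$ meets $D_1$ exactly in $J\subset\Int D_1$, and so misses
$a_1$. It meets $a_3$ in just one point, transversely and in $\Int E$.
\end{enumerate}
\end{lem}

\begin{proof}
Setting $x=z=0$ in the definitions gives $D_1\cap D_2=J$. This segment lies
in $\Int D_1$ and meets $\partial D_2$ only in its ends. Thus
\[
\partial D_1\cap D_2=\emptyset,\qquad D_1\cap\partial D_2=\{(0,\pm2,0)\}.
\]
Applying $\rho$ gives $\partial D_i\cap D_{i+1}=\emptyset$ for all $i$,
which proves (1) and shows that $a_3$ misses $D_1$. The arc $a_2$,
parametrized by $(0,s,s^2-4)$, crosses $D_1$ at $s=\pm2$ with
$dz/ds=\pm4$. This proves (2). Applying $\rho$ again, $a_3$ meets $D_2$
transversely and exactly in $(0,0,\pm2)$. Of these points, $(0,0,-2)$ is
interior to $E$ and $(0,0,2)$ is outside $E$. As $J\subset E\subset D_2$,
this proves (3).
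\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We build the tower in
\[
S^4=\{(v,w)\in\R^3\times\C:\ |v|^2+|w|^2=25\}.
\]
Deleting a small open ball away from the tower then puts it in the 4-ball.

\medskip\noindent\textbf{The spheres.} Set
\[
A_4=\partial B\times\{0\},\qquad
A_i=\{(v,w)\in S^4:v\in a_i\}\quad(i=1,2,3).
\]
The map $(v,w)\mapsto(v,w/|w|)$ is a diffeomorphism
\begin{equation}\label{eq:product}
S^4\setminus A_4\ \cong\ \Int B\times S^1
\end{equation}
which takes $A_i\setminus A_4$ to the annulus $\Int a_i\times S^1$. Near an
end of $a_i$, the function $25-|v|^2$ is a coordinate on $a_i$ by
transversality. So there $A_i$ is a smooth graph $v=f(|w|^2)$, with tangent
plane $0\times\C$ at $w=0$. It follows that $A_i$ is an embedded 2-sphere
meeting $A_4$ transversely in two points. These have opposite signs because
$H_2(S^4)=0$. The spheres $A_1,A_2,A_3$ are disjoint by
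Lemma~\ref{lem:disks}(1).

\medskip\noindent\textbf{Two Whitney disks in one page.}
The page $P=\{(v,w)\in S^4:w\in\R_{\geq0}\}$ projects homeomorphically onto
$B$. Let $W_1$ and $V_1$ be the lifts of $D_1$ and $E$ to $P$. Then $W_1$
is a region in the round 2-sphere $\Sigma=S^4\cap\{z=0,\ w\in\R\}$, bounded
by the lift of $a_1$, which lies in $A_1$, and by
$b_1\times\{0\}\subset A_4$. So it is a Whitney disk pairing $A_1\cap A_4$.

In the product \eqref{eq:product} the page is $\Int B\times\{1\}$.
Intersections of $W_1$ and $V_1$ with the spun spheres therefore correspond
to those of $D_1$ and $E$ with the arcs, and transverse crossings give
transverse intersection points. By Lemma~\ref{lem:disks}(2), the interior
of $W_1$ meets the four spheres in just two points, which lie on $A_2$ and
have opposite signs. The boundary of $V_1$ joins these two points by an arc
in $A_2$ and by the lift of $J$ in $\Int W_1$, so $V_1$ is a Whitney disk
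pairing them. By Lemma~\ref{lem:disks}(3), the interior of $V_1$ misses
$W_1$ and meets the four spheres in a single point $p_1\in A_3$.

\medskip\noindent\textbf{Framings.}
The constant vector field $\partial_z$ is a unit normal in $S^4$ to the
3-sphere $\{z=0\}$, which contains both $W_1$ and $A_1$. Along
$b_1\times\{0\}$ it is tangent to $A_4$. Hence $W_1$ is framed. Likewise
$\partial_x$ is a unit normal to the 3-sphere $\{x=0\}$, which contains
both $V_1$ and $A_2$. Along the lift of $J$ it is tangent to $\Sigma$, and
so to $W_1$. Hence $V_1$ is framed.

\medskip\noindent\textbf{The other two pages.}
The rotation
\[
\sigma(v,w)=(\rho v,\ e^{2\pi\sqrt{-1}/3}\,w)
\]
has order three, preserves $A_4$, and permutes $A_1,A_2,A_3$ cyclically.
Let $W_i$, $V_i$, $p_i$ be the images of $W_1$, $V_1$, $p_1$ under
$\sigma^{i-1}$. The pages $P$, $\sigma P$, $\sigma^2P$ meet each other only
in $A_4$, and $W_i\cup V_i$ meets $A_4$ only in $b_i\times\{0\}$. So the
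three sets $W_i\cup V_i$ are disjoint by Lemma~\ref{lem:disks}(1). Since
also $V_i\cap\partial W_i=\emptyset$, the six Whitney circles are disjointly
embedded. The $W_i$ pair all points of order~0 and the $V_i$ pair all
points of order~1. Thus the four spheres and six disks form a Whitney tower
$\cW$ of order~2, whose only unpaired intersections are the order~2 points
$p_i\in V_i\cap A_{i+2}$.

\medskip\noindent\textbf{The trees.}
Orient $S^4$, $A_4$, $A_1$, $W_1$ and $V_1$ arbitrarily, and use $\sigma$ to
transport the last three orientations to the remaining surfaces. Having odd
order, $\sigma$ also preserves the orientations of $S^4$ and $A_4$. It is
therefore a symmetry of the oriented tower, and the signed tree of $p_{i+1}$
is obtained from that of $p_i$ by the relabeling
$1\mapsto2\mapsto3\mapsto1$.

In $t(p_1)$, the vertex belonging to $W_1$ is adjacent to the labels $1$
and $4$, and the vertex belonging to $V_1$ is adjacent to $2$ and $3$. So
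$t(p_1)$ is $H$ up to vertex orientations, and by antisymmetry
$\e_{p_1}\cdot t(p_1)=-\delta H$ for some sign $\delta$. Now
\eqref{eq:cycle} gives
\[
\widetilde\tau_2(\cW)=(\delta I)\amalg(-\delta H)\amalg(\delta X).
\]
If $\delta$ is negative, reverse the orientation of $A_4$. This exchanges
the signs of the two corners of each $W_i$ and changes the sign of no other
intersection point. By the convention of Section~\ref{sec:trees}, it
reverses exactly one vertex orientation in each tree, and so replaces
$\delta$ by $-\delta$. Hence we may take $\delta$ to be positive, which
proves the theorem. \hfill$\Box$

\begin{rem}
No tower as in Theorem~\ref{thm:main} has fewer than six Whitney disks.
Each of the three trees passes through two different Whitney disks. Up to
order, the bracket of such a disk is $(j,k)$ or $((j,k),l)$, where the
labels $j$ and $k$ are adjacent to a common vertex of the tree. Each pair
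$\{j,k\}$ has this property in only one of $I$, $H$ and $X$, so no disk
serves two of the trees.
\end{rem}

\end{document}
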